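\documentclass[12pt]{article}

\usepackage{amssymb,latexsym}
\usepackage[centertags]{amsmath}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\clD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\operatorname{Area}}

\title{A short proof of coarse equidistribution of the argument of
entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Main results}

Nazarov and Sodin \cite{NS} discovered that a bound on the growth of
an entire function forces its argument to be spread fairly evenly
over some large discs. We give a short proof of their theorem, based
on the formulas of Green, Jensen and Poisson.

Let $\D$ be the unit disc and $\T$ the unit circle. By a sector of
opening $\alpha\in(0,2\pi]$ we mean a set
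$S=\{w\ne0\colon \theta_1<\arg w<\theta_1+\alpha\}$. The quantity to
be estimated is
\[
A(r,S,f)=\frac{1}{\pi r^2}\,\A\{z\in r\D\colon f(z)\in S\}\,.
\]

\begin{thm}[Nazarov--Sodin]\label{thm1}
For each entire function $f$ of order $\rho$, $0<\rho<\infty$, there
is a sequence of radii $r\to\infty$ along which
\[
A(r,S,f)\ge\kappa(\rho)\,\frac{\alpha}{2\pi}\,,\qquad
\kappa(\rho)=\frac{2^{-11}}{\rho+2}\,,
\]
simultaneously for all $\alpha$ and all sectors $S$ of opening
$\alpha$.
\end{thm}

This is the main theorem of \cite{NS}, with an explicit constant.
Nazarov and Sodin also suggested that one can have $\kappa(\rho)\to1$
as $\rho\to0$. Our method confirms this; we know of no earlier proof.

\begin{thm}\label{thm2}
To each $\varepsilon>0$ there corresponds $\rho_0>0$ with the
following property. If $f$ is a non-constant entire function of order
less than $\rho_0$, then, along a sequence of radii $r\to\infty$,
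\[
A(r,S,f)\ge(1-\varepsilon)\,\frac{\alpha}{2\pi}
\]
simultaneously for all $\alpha$ and all sectors $S$ of opening
$\alpha$.
\end{thm}

Applied to $S$ and to the complementary sector, Theorem~\ref{thm2}
gives back the equidistribution theorem of \cite{NS} for functions of
order zero.

The remaining theorem of \cite{NS} concerns a single disc. It is
stated in terms of the doubling exponent
\[
\beta(r)=\log M(r)-\log M(r/2)\,,\qquad M(r)=\sup_{r\D}|f|\,,
\]
and it follows from the same lemma as Theorem~\ref{thm1}.

\begin{thm}[Nazarov--Sodin]\label{thm3}
If $f\not\equiv0$ is analytic in $\D$ and $f(0)=0$, then
\[
A(r,S,f)\ge\frac{c\,\alpha}{\log\beta^*}\,,\qquad
\beta^*=\max(\beta(1),2)\,,
\]
for $0<r\le1$ and all sectors $S$ of opening $\alpha$. The constant
$c>0$ is absolute.
\end{thm}

The half-plane case of Theorem~\ref{thm3} is due to Nazarov,
Polterovich and Sodin \cite{NPS}. Wang \cite{W} has recently extended
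that case to harmonic functions in higher dimensions, by other
methods.

The proofs in \cite{NPS,NS} measure the oscillation of $\arg f$ on
circles, relate it to the growth of $f$, factor out the zeroes, and
estimate the integral of $|\nabla\arg f|$ over $f^{-1}S$. Done
directly, this gives $\alpha^2$ in place of $\alpha$. Most of the work
in \cite{NS} goes into recovering the first power, by sorting the arcs
of $f^{-1}S$ according to their lengths and their distances from the
zeroes. We integrate instead the \emph{square} of the gradient, and
only over the part of $f^{-1}S$ where $|f|>1$. This set stays away
from the zeroes, and Jensen's formula evaluates the integral, in the
mean, with the factor $\alpha$ already in front.

The idea of playing two estimates of a gradient integral over
$f^{-1}S$ against each other, and the division into annuli, come from
\cite{NPS,NS}. The other tools are classical in spirit. Inequality
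\eqref{eq.green} below combines the length-area principle
\cite[Chapter~2]{H2} with Carleman's method \cite{C} (cf.\ \cite{A}),
and \eqref{eq.cacc} is an inequality of Caccioppoli type. Formula
\eqref{eq.jensen} is a relative of Cartan's identity
\cite[Chapter~1]{H1}, with a ray in place of a circle. No result of
\cite{NPS,NS} is used.

\medskip\par\noindent{\sc Organization of the paper.} Section~2
establishes three simple estimates, states the main lemma, and derives
Theorems~\ref{thm1} and~\ref{thm3} from it. The lemma is proved in
Section~3. Section~4 contains the proof of Theorem~\ref{thm2} and is
not needed for the other results.

\section{A Dirichlet integral and the main lemma}

Let $f$ be non-constant and analytic on a closed disc centred at the
origin, with $|f(0)|\le1$. All radii below are taken within this disc.
Put
\[
u=\log^+|f|\,,\qquad B(r)=\max_{r\T}u\,,\qquad
m(r)=\frac1{2\pi}\int_0^{2\pi}u^2(re^{i\varphi})\,d\varphi\,.
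\]
The function $B$ is continuous and non-decreasing. Fix a sector $S$ of
opening $\alpha$, let $E=f^{-1}S\cap\{|f|>1\}$, and denote by
$\ell(r)$ the length of $E\cap r\T$. We shall work with the Dirichlet
integral
\[
J(r)=\iint_{E\cap r\D}|f'/f|^2\,d\A\,.
\]
Its integrand is bounded, so $J$ is Lipschitz, and
$J'(r)=\int_{E\cap r\T}|f'/f|^2\,|dz|$ for almost every $r$. Three
facts will be needed.

\medskip\par\noindent 1. {\em For almost every $r$,}
\begin{equation}\label{eq.green}
J(r)\le B(r)\sqrt{\ell(r)J'(r)}\,.
\end{equation}
Let $\chi(w)$ be a smooth function of $\arg w$ with
$0\le\chi\le\mathbf 1_S$. Off the zeroes of $f$, the vector field
$X=\chi(f)\nabla\log|f|$ has zero divergence, because $\log|f|$ is
harmonic and its gradient is orthogonal to that of $\arg f$. Since $u$
is Lipschitz and vanishes near the zeroes, $uX$ extends to a Lipschitz
field on the whole disc. Almost everywhere, its divergence equals
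$\nabla u\cdot X=\chi(f)|f'/f|^2\,\mathbf 1_E$. By Green's formula,
\[
\iint_{E\cap r\D}\chi(f)\,|f'/f|^2\,d\A\le\int_{r\T}|uX|\,|dz|
\le B(r)\int_{E\cap r\T}|f'/f|\,|dz|\,.
\]
Let $\chi$ increase to $\mathbf 1_S$, and apply the Cauchy--Schwarz
inequality to the last integral.

\medskip\par\noindent 2. {\em For every $r$,}
\begin{equation}\label{eq.jensen}
\left|\frac1\alpha\int_0^r J(t)\,\frac{dt}t-\frac{m(r)}2\right|\le7\,.
\end{equation}
Let $n(t,w)$ count the solutions of $f(z)=w$ in $t\D$ with
multiplicity. The change of variables $f(z)=e^{s+i\theta}$ gives
\[
J(t)=\int_{\theta_1}^{\theta_1+\alpha}\!\int_0^\infty
n(t,e^{s+i\theta})\,ds\,d\theta\,.
\]
Hence, by Jensen's formula for the functions $1-e^{-s-i\theta}f$,
\[
\int_0^r J(t)\,\frac{dt}t=\int_{\theta_1}^{\theta_1+\alpha}
\left(\frac1{2\pi}\int_0^{2\pi}P_\theta\bigl(f(re^{i\varphi})\bigr)\,
d\varphi-P_\theta\bigl(f(0)\bigr)\right)d\theta\,,
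\]
where $P_\theta(a)=\int_0^\infty\log|1-ae^{-s-i\theta}|\,ds$. If
$|\zeta|=e^x$, then
\[
\bigl|\,\log|1-\zeta|-\max(x,0)\,\bigr|\le-\log(1-e^{-|x|})\,,
\]
and the integral of the right-hand side over the real line is
$\pi^2/3$. Taking $\zeta=ae^{-s-i\theta}$ and integrating over $s>0$,
we find that
\[
\bigl|P_\theta(a)-\tfrac12(\log^+|a|)^2\bigr|\le\pi^2/3\,,
\qquad a\in\C\,.
\]
The same estimate justifies the change in the order of integration
made above. Since $|f(0)|\le1$ and $2\pi^2/3<7$, we obtain
\eqref{eq.jensen}.

\medskip\par\noindent 3. {\em For $0<s<t$,}
\begin{equation}\label{eq.poisson}
m(t)\ge\frac{t-s}{t+s}\,B^2(s)\,.
\end{equation}
Indeed, the non-negative subharmonic function $u^2$ is majorized in
$t\D$ by its Poisson integral, and on $s\T$ the Poisson kernel is at
most $(t+s)/(t-s)$.

\medskip
These facts lead to the following area estimate.

\begin{lemma}\label{lemma_main}
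Let $f$ be analytic on $\clD$, let $0<\delta<\frac14$, and let $k$ be
a positive integer. If
\[
B(\delta)=0\,,\qquad B(\tfrac14)\ge10\,,\qquad
B(1)\le2^kB(\tfrac12)\,,
\]
then, for all sectors $S$ of opening $\alpha$,
\[
\A(f^{-1}S\cap\D)\ge\frac{\alpha\delta}{2^9k}\,.
\]
\end{lemma}

We postpone its proof to Section~3. In deducing the theorems, we use
the fact that $\beta(r)$ is non-decreasing, by Hadamard's three
circles theorem, and that division of $f$ by a positive constant does
not change $f^{-1}S$.

\medskip\par\noindent{\em Proof of Theorem~\ref{thm1}:}
If $\beta$ were bounded, $f$ would be a polynomial. Thus
$\beta(r)\to\infty$. Let $k=[\rho]+2$. Then $k-1>\rho$, so
$\beta(r)=o(r^{k-1})$. Consequently, there are arbitrarily large $R$
with
\[
\beta(R)\le2^{k-1}\beta(R/2)\,;
\]
otherwise we would have $\beta(2^jr)\ge2^{j(k-1)}\beta(r)>0$ for some
$r$ and all $j\ge 1$. For large $R$ of this kind, the function
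$f(Rz)/M(R/8)$ satisfies
\[
B(\tfrac18)=0\,,\qquad B(\tfrac14)=\beta(R/4)\ge10\,,\qquad
B(\tfrac12)\ge\beta(R/2)\,,
\]
and
\[
B(1)=B(\tfrac12)+\beta(R)\le(1+2^{k-1})B(\tfrac12)
\le2^kB(\tfrac12)\,.
\]
Lemma~\ref{lemma_main} with $\delta=\frac18$ gives
$A(R,S,f)\ge\alpha/(2^{12}\pi k)\ge\kappa(\rho)\,\alpha/(2\pi)$ for
every $S$. \hfill$\Box$

\medskip\par\noindent{\em Proof of Theorem~\ref{thm3}:}
We may assume that $\beta^*<\infty$ and, by continuity, that $r<1$.
Put $\delta=\frac14e^{-10}$ and consider the function
$f(rz)/M(\delta r)$. It has $B(\delta)=0$. By the Schwarz lemma,
$M(\delta r)\le4\delta M(r/4)$, that is, $B(\frac14)\ge10$. Finally,
\[
B(1)=B(\tfrac12)+\beta(r)\le(1+\beta^*)B(\tfrac12)\,.
\]
It remains to apply Lemma~\ref{lemma_main} with
$k=\lceil\log_2(1+\beta^*)\rceil$. \hfill$\Box$

\section{Proof of the main lemma}

Put
\[
b(r)=B\bigl(\max(r,\tfrac12)\bigr)\,,\qquad
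\psi(r)=\int_r^1\frac{dt}{b(t)}\,,\qquad
I=\int_0^1\psi^2J'\,dr\,.
\]
The function $b$ is positive and non-decreasing, and $b\ge B$. We
estimate the finite quantity $I$ from both sides.

Integrate by parts, using $J(0)=\psi(1)=0$, and then apply
\eqref{eq.green} and the Cauchy--Schwarz inequality:
\[
I=2\int_0^1\frac{\psi J}{b}\,dr\le2\int_0^1\psi\sqrt{\ell J'}\,dr
\le2\sqrt{I\cdot\A(E\cap\D)}\,.
\]
Thus
\begin{equation}\label{eq.cacc}
I\le4\A(f^{-1}S\cap\D)\,.
\end{equation}

For the lower bound, note that $\psi(r)/b(r)\ge\int_r^1b^{-2}(t)\,dt$
by the monotonicity of $b$, and that $J$ vanishes on $[0,\delta]$.
Therefore,
\[
I=2\int_0^1\frac{\psi J}{b}\,dr
\ge2\int_0^1\left(\int_0^tJ(r)\,dr\right)\frac{dt}{b^2(t)}
\ge2\delta\int_{1/2}^1\left(\int_0^tJ(r)\,\frac{dr}r\right)
\frac{dt}{B^2(t)}\,.
\]
For $t\ge\frac12$, estimate \eqref{eq.poisson} with $s=\frac14$ gives
$m(t)\ge100/3>28$. So, by \eqref{eq.jensen}, the last inner integral
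is at least $\alpha m(t)/4$. Together with \eqref{eq.cacc}, this
yields
\begin{equation}\label{eq.key}
\A(f^{-1}S\cap\D)\ge\frac{\alpha\delta}8\int_{1/2}^1
\frac{m(t)}{B^2(t)}\,dt\,.
\end{equation}

The integral on the right does not depend on the sector. To estimate
it, let $r_j=\frac12+\frac j{2k}$, $0\le j\le k$. For $r_j<t<r_{j+1}$,
we have $B(t)\le B(r_{j+1})$ and, by \eqref{eq.poisson},
$m(t)\ge\frac12(t-r_j)B^2(r_j)$. Integrating, and using the inequality
between the arithmetic and geometric means, we get
\[
\int_{1/2}^1\frac{m(t)}{B^2(t)}\,dt
\ge\frac1{16k^2}\sum_{j=0}^{k-1}\frac{B^2(r_j)}{B^2(r_{j+1})}
\ge\frac1{16k}\left(\frac{B(\frac12)}{B(1)}\right)^{2/k}
\ge\frac1{64k}\,.
\]
Substitution into \eqref{eq.key} proves the lemma, and with it
Theorems~\ref{thm1} and~\ref{thm3}. \hfill$\Box$

\section{Functions of small order}

We turn to Theorem~\ref{thm2}. If $f$ is a polynomial of degree $d$,
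then on a large circle $\arg f(re^{i\varphi})$ increases by $2\pi d$,
with a derivative that tends to $d$ uniformly as $r\to\infty$. In this
case the assertion holds for all large $r$.

Let $f$ be transcendental, of order less than $\sigma$, where
$0<\sigma<\frac12$. Then $f(z)=az^p\prod(1-z/\zeta)$, and the number
$n(t)$ of zeroes in $t\clD$ is unbounded and is $o(t^\sigma)$. We
select radii in the manner of \cite[Section~4]{NS}. Maximizing
$n(t)/t^\sigma$ over remote half-lines, we find arbitrarily large
$t_0$ such that $\nu=n(t_0)\ge1/\sigma$ and
$n(t)\le\nu(t/t_0)^\sigma$ for $t\ge t_0$. After replacing $f$ by
$f(t_0z/\sigma)/M(t_0/\sigma)$, we have $M(1)=1$ and
\begin{equation}\label{eq.peak}
\nu\le n(t)\le\nu(t/\sigma)^\sigma\,,\qquad t\ge\sigma\,.
\end{equation}
Fix $L>2$ with $4L^{-2}<\varepsilon/2$. Below, $o(1)$ stands for
quantities that tend to zero with $\sigma$, uniformly in $f$, $t_0$,
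$S$, and $r$ in the indicated range.

Let $1\le r\le2L$, and let $\mu(r)$ be the mean of $\log|f|$ over
$r\T$. By Jensen's formula and \eqref{eq.peak},
$\mu(r)-\mu(1)=\nu(\log r+o(1))$. The product representation and
\eqref{eq.peak} give
\begin{align*}
0\le B(r)-\mu(r)
&\le\sum_{\zeta}\log\left(1+\min\Bigl(\frac{|\zeta|}r,
\frac r{|\zeta|}\Bigr)\right)
\le\nu\sigma+r\int_r^\infty\frac{n(t)-\nu}{t^2}\,dt\\
&\le\nu\left(\sigma+\frac{(r/\sigma)^\sigma}{1-\sigma}-1\right)
=\nu\cdot o(1)\,.
\end{align*}
Since $B(1)=0$ and $\mu\le\sqrt m\le B$, both $B(r)$ and $\sqrt{m(r)}$
equal $\nu(\log r+o(1))$. Now \eqref{eq.jensen} and the bound
$\nu\ge1/\sigma$ show that
\[
\frac1{\alpha\nu^2}\int_0^rJ(t)\,\frac{dt}t=\frac12\log^2r+o(1)\,,
\qquad1\le r\le2L\,.
\]
This relation may be differentiated because $J$ is monotone. Indeed,
for $2\le r\le L$ and $0<h<\log2$, the increments over $[re^{-h},r]$
and $[r,re^h]$ give
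$|J(r)/(\alpha\nu^2)-\log r|\le h/2+o(1)/h$, and $h$ can be taken as
small as we please. Hence
\begin{equation}\label{eq.J}
J(r)=\alpha\nu^2(\log r+o(1))\,,\qquad2\le r\le L\,.
\end{equation}

By \eqref{eq.green}, for almost every $r\in[2,L]$,
\[
\ell(r)+\frac{r^2}{\nu^2}\,J'(r)\ge\frac{2r}\nu\sqrt{\ell(r)J'(r)}
\ge\frac{2r}\nu\cdot\frac{J(r)}{B(r)}=2\alpha r\,(1+o(1))\,.
\]
Integration by parts and \eqref{eq.J} give
$\nu^{-2}\int_2^Lr^2J'\,dr=\alpha\bigl(\int_2^Lr\,dr+o(1)\bigr)$.
Therefore,
\[
A(L,S,f)\ge\frac1{\pi L^2}\int_2^L\ell(r)\,dr
\ge\frac\alpha{2\pi}\left(1-\frac4{L^2}-o(1)\right).
\]
Choose $\sigma$ so small that the last error term is below
$\varepsilon/2$, and put $\rho_0=\sigma$. For the original function,
the required inequality then holds at the radii $Lt_0/\sigma$.
\hfill$\Box$

\end{document}
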